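\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\HH}{\mathrm{HH}}

\begin{document}

\title{Murphy's law for the moduli spaces of stable Ulrich bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the Fano threefold $V_5$, stable Ulrich bundles are representations of a Kronecker quiver and their moduli spaces are smooth. We show that on other Fano varieties these moduli spaces are as singular as possible. Every singularity of finite type over $\mathbb{Z}$ occurs, with its scheme structure, on a moduli space of stable Ulrich bundles on the Segre variety $(\mathbb{P}^1)^{12}$. The same holds on a fixed Calabi--Yau variety and on a fixed variety of general type. For simple Ulrich bundles it already holds on $(\mathbb{P}^1)^4$ and on $V_5\times V_5$.
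\end{abstract}

\maketitle

\section{Introduction}

Ulrich bundles were brought into algebraic geometry by Eisenbud and Schreyer \cite{ES}, who used them to write Chow forms as determinants.

\begin{defn}
Let $X\subset\pP^N$ be a smooth projective variety of dimension $n$. A vector bundle $E$ on $X$ is \emph{Ulrich} if $H^*(X,E(-t))=0$ for $1\le t\le n$.
\end{defn}

Ulrich bundles are semistable, so the stable ones form open subschemes of Gieseker moduli spaces. Once existence is known, the main problem is to describe these moduli spaces.

On the Fano threefold $V_5$ of index $2$ and degree $5$ the answer is very simple. Lee and Park \cite{LP} identified the moduli space of stable Ulrich bundles of each rank with a smooth open subset of a moduli space of Kronecker modules. In rank $2$, Qin \cite{Q} showed that its closure in the Gieseker moduli space is $\pP^5$. Smoothness in all ranks is known on cubic threefolds \cite{CH,LMS} and on the other del Pezzo threefolds \cite{CFK}. On intersections of two quadrics, Ulrich bundles are described by bundles on a curve \cite{JLM}. On many further varieties one knows families of unbounded dimension or generically smooth components; see \cite{CMP} for Segre varieties and \cite{FF} for a recent example.

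It is natural to ask whether the Ulrich condition, which determines the cohomology of every twist of $E$, puts any restriction on the local structure of the moduli space. We show that it puts none. Following Vakil \cite{V}, a collection of moduli spaces \emph{satisfies Murphy's law} if every singularity of finite type over $\Z$ occurs on one of them, up to smooth factors.

\begin{thm}\label{main}
Let $X$ be the Segre variety $(\pP^1)^n$ with $n\ge 12$, or a smooth linear section of codimension $c$ of $(\pP^1)^n$ with $n\geq c+16$. Then the moduli spaces of stable Ulrich bundles on $X$ satisfy Murphy's law.
\end{thm}

The variety and its embedding are fixed, and only the rank and the Chern classes vary. The canonical bundle of the linear section is $\cO_X(c-2)$, so the theorem covers Fano varieties, Calabi--Yau varieties and varieties of general type. On each of them the moduli spaces of stable Ulrich bundles have generically nonreduced components of every multiplicity, embedded components, and points lying on arbitrarily many branches of different dimensions.

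Vakil proved Murphy's law for stable sheaves \cite{V}, with no control on their cohomology. The closest earlier result on Ulrich bundles that we know is the wildness of Segre varieties \cite{CMP}, proved by taking extensions of Ulrich line bundles. Wildness says nothing about singularities, since $V_5$ is also Ulrich wild \cite{LP}.

If simple bundles are allowed in place of stable ones, the dimension can be much smaller.

\begin{thm}\label{simple}
The moduli spaces of simple Ulrich bundles on $X$ satisfy Murphy's law in the following cases.
\begin{enumerate}
\item $X=(\pP^1)^n$ with $n\ge4$, embedded by any ample line bundle.
\item $X$ is the Segre product of two varieties, each carrying a stable Ulrich bundle $E$ with $\dim\Ext^1(E,E)\ge2$ and $\Ext^{p}(E,E)=0$ for $p\geq 2$. For example, $X=V_5\times V_5$.
\end{enumerate}
\end{thm}

The bound in (1) cannot be lowered, because Ulrich bundles on the Segre threefold $(\pP^1)^3$ are unobstructed (Lemma \ref{dP}).

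Theorem \ref{simple} is the easier result. On a product, the quivers of the two factors are replaced by their tensor product, and its commutation relations are universal. The bundles obtained in this way are not stable. To make them stable one has to add arrows which create oriented cycles. These arrows perturb the relations by higher Massey products, which we cannot compute and which might smooth the singularity. The main point of the paper is that they cannot do so when the relations are those of a tensor product of \emph{three} Kronecker quivers. Under conditions which involve only Yoneda products, every such perturbation is removed by a change of variables (Theorem \ref{straight}).

Section 2 collects preliminary material. In Section 3 we find thirty Ulrich line bundles on $(\pP^1)^{12}$ with the required Ext groups. Section 4 contains the change of variables. The two theorems are proved in Section 5.

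\subsection*{Notations and conventions}
\begin{itemize}
\item The ground field is $\C$.
\item A sheaf is \emph{simple} if its endomorphisms are scalars. A representation is \emph{irreducible} if it has no nonzero proper subrepresentation.
\item Paths in a quiver are written from left to right.
\item If $A$ is given by a quiver with relations, $\Rep(A)$ is the affine scheme of representations on fixed vector spaces, which will be clear from the context.
\end{itemize}

\section{Preliminaries}

\subsection{Ulrich bundles}
We use the following facts from \cite{B,CH,ES}. Being Ulrich is an open condition. An Ulrich bundle has a presentation by a matrix of linear forms. If $E$ is Ulrich, so is $E^\vee\otimes\omega_X(n+1)$, and so is the restriction of $E$ to a smooth linear section. All Ulrich bundles on $X$ are semistable with the same reduced Hilbert polynomial, and the stable ones are $\mu$-stable.

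The next two lemmas are well known.

\begin{lem}\label{dP}
If $X$ is a threefold with $\omega_X=\cO_X(-2)$ and $E,F$ are Ulrich, then $\Ext^2(E,F)=0$.
\end{lem}
\begin{proof}
There is an exact sequence $0\to M\to\cO_X^{\oplus k}\to F\to0$ with $M(1)$ globally generated. Since $E^\vee(2)$ is Ulrich, $H^2(E^\vee)=H^3(E^\vee(-1))=0$. The second vanishing gives $H^3(E^\vee\otimes M)=0$, and the lemma follows.
\end{proof}

\begin{lem}\label{box}
Let $E_1,E_2$ be stable Ulrich bundles on $X_1,X_2$. Then $E_1\boxtimes E_2(\dim X_1)$ is a stable Ulrich bundle on the Segre product.
\end{lem}
\begin{proof}
It is Ulrich and simple by the K\"unneth formula. The product of Hermite--Einstein metrics on the factors is Hermite--Einstein, so it is also $\mu$-polystable.
\end{proof}

\subsection{Murphy's law}
Two complex germs \emph{have the same singularity type} if they become analytically isomorphic after each is multiplied by a smooth germ. Murphy's law over $\C$ means that for every scheme $Z$ of finite type over $\Z$ and every $z\in Z(\C)$, the singularity type of $(Z_\C,z)$ occurs.

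Let $V=\C^3$. Given finite sets of indices $i$ and $j$, and a set $\Sigma$ of pairs $(i,j)$, let $I_\Sigma$ be the scheme of tuples of nonzero vectors $v_i\in V$ and $\lambda_j\in V^*$ such that the $v_i$ span $V$ and
\[
\lambda_j(v_i)=0\ \text{ for }(i,j)\in\Sigma,\qquad \lambda_j(v_i)\neq0\ \text{ for }(i,j)\notin\Sigma .
\]

\begin{thm}[Mn\"ev--Sturmfels universality, \cite{LV}]\label{mnev}
The schemes $I_\Sigma$ satisfy Murphy's law.
\end{thm}

In \cite{LV} this is stated for points and lines in $\pP^2$, with four of the points fixed. Freeing these points and lifting to vectors only adds smooth factors.

\subsection{Ext-quivers}\label{extquiver}
Let $\{L_\sigma\}_{\sigma\in I}$ be a finite collection of pairwise non-isomorphic stable Ulrich bundles on $X$. Let $R=\bigoplus_{\sigma\in I}\C e_\sigma$ be the product of copies of $\C$ indexed by $I$. For $p\geq1$ let $D^p$ be the $R$-bimodule with
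\[
e_\sigma D^pe_\tau=\Ext^p(L_\sigma,L_\tau)^* .
\]
Tensor products of $R$-bimodules and tensor algebras $T(-)$ are taken over $R$. The \emph{Ext-quiver} has vertex set $I$, and its arrows form a basis of $D^1$. We write $\widehat T$ for the completed path algebra and $\fm$ for its ideal generated by the arrows.

Give $D^p$ homological degree $p-1$ and \emph{weight} $p$. Let $\widehat\Omega$ be the tensor algebra on $\bigoplus_{p\ge1}D^p$, completed with respect to the weight. Its part of degree zero is $\widehat T$. The minimal $A_\infty$-structure $(m_k)_{k\ge2}$ on the Ext groups is dual to a continuous derivation
\[
\partial=\partial_2+\partial_3+\cdots,\qquad \partial^2=0,
\]
of degree $-1$ on $\widehat\Omega$. Here $\partial_k$ raises the weight by $k-2$, and $\partial_2$ is dual to the Yoneda product. The ideal of relations is
\[
J=\partial(\widehat\Omega_1)\subset\widehat T .
\]
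It is the closed ideal generated by $\partial D^2$.

\begin{thm}[{\cite[Theorem 1.1]{T}}]\label{toda}
Let $N_\sigma$ be finite dimensional vector spaces. The $A_\infty$-structure can be chosen so that the elements of $\partial D^2$ converge on a saturated neighbourhood of $0$ in the space of representations of the Ext-quiver on the $N_\sigma$. Let $\cZ$ be the analytic subspace defined by their matrix entries. Near $\bigoplus N_\sigma\otimes L_\sigma$, the moduli stack of semistable sheaves is analytically isomorphic to $[\cZ/\prod\GL(N_\sigma)]$, compatibly with the maps to the coarse moduli spaces.
\end{thm}

We allow $N_\sigma=0$. This is harmless: the $A_\infty$-structure is obtained by homotopy transfer, so it restricts to the structure of any subcollection.

The points of $\cZ$ near $0$ give Ulrich bundles. The isomorphism preserves automorphism groups and closed points. Hence a representation with scalar endomorphisms gives a simple bundle, and an irreducible representation gives a stable bundle. In both cases the moduli space has the singularity type of $\cZ$ at that point.

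\subsection{Representations of a product of two quivers}
Universality for representation schemes goes back to Kapovich and Millson \cite{KM}. We need the following elementary case.

\begin{prop}\label{univ}
Let each of $Q,Q'$ be either a quiver with one vertex and at least two loops, or a quiver with two vertices, no loops and at least three arrows, one of which is distinguished. Every singularity type of finite type over $\Z$ occurs on $\Rep(\C Q\otimes_\C\C Q')$ at a representation $M$ such that $\End(M)=\C$, all vertices carry the same vector space, and all copies of the distinguished arrows act as the identity.
\end{prop}

\begin{proof}
Let $\Alg_m$ be the scheme of unital associative algebra structures on $\C^m$. We first realize a given point of $I_\Sigma$ on some $\Alg_m$.

Take a vector space with orthogonal idempotents indexed by symbols $o$, $P_i$, $o'$, $\ell_j$, and with the following further Peirce components. There is a copy of $V$ from $o$ to $o'$. There are one dimensional components spanned by
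\[
\alpha_i\colon o\to P_i,\quad \beta_i\colon P_i\to o',\quad \gamma_j\colon o'\to\ell_j,\quad \delta_j\colon o\to\ell_j,
\]
and by $\epsilon_{ij}\colon P_i\to\ell_j$ for $(i,j)\notin\Sigma$. A multiplication compatible with this decomposition is given by
\[
\alpha_i\beta_i=v_i,\quad v\gamma_j=\lambda_j(v)\delta_j,\quad \beta_i\gamma_j=s_{ij}\epsilon_{ij},\quad \alpha_i\epsilon_{ij}=t_{ij}\delta_j ,
\]
where $\beta_i\gamma_j=0$ for $(i,j)\in\Sigma$. Associativity says that $\lambda_j(v_i)=0$ for $(i,j)\in\Sigma$ and $\lambda_j(v_i)=s_{ij}t_{ij}$ otherwise. So the scheme $\mathcal A$ of these multiplications has an open subscheme isomorphic to the product of $I_\Sigma$ with a torus. The map $\GL_m\times\mathcal A\to\Alg_m$ is smooth, because complete systems of orthogonal idempotents and bases of the Peirce components lift along nilpotent ideals.

We thus get an algebra $\Lambda$ at which $\Alg_m$ has the given singularity type. It is generated by the idempotents and the $\alpha_i,\beta_i,\gamma_j$. Hence it is generated by two elements: a linear combination of the idempotents with distinct coefficients, and $\sum\alpha_i+\sum\beta_i+\sum\gamma_j$. Its center is $\C$.

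Next, for $k,l\ge2$, let $\mathcal C_{k,l}$ be the scheme of $m\times m$ matrices $a_1,\dots,a_k,b_1,\dots,b_l$ with $a_ib_j=b_ja_i$ for all $i,j$. Consider the open subscheme of $\mathcal C_{k,l}\times\C^m$ on which the vector $w$ is cyclic both for the $a_i$ and for the $b_j$. For a point with values in a ring $S$, the map $f\mapsto fw$ from the subalgebra $S\langle a_i\rangle\subset\End(S^m)$ to $S^m$ is surjective. It is also injective, since $f$ commutes with the $b_j$. So $S^m$ is an algebra with unit $w$ in which the $a_i$ are left multiplications. The $b_j$ commute with all left multiplications, so they are right multiplications. This identifies our open subscheme with the open subscheme of $\Alg_m\times(\C^m)^{k+l}$ of algebras with two generating tuples. Therefore $\mathcal C_{k,l}$ has the given singularity type at the bimodule $\Lambda$. The endomorphism ring of this bimodule is the center of $\Lambda$.

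Finally, consider the open subscheme of $\Rep(\C Q\otimes_\C\C Q')$ on which all vertices carry $\C^m$ and all copies of the distinguished arrows are invertible. Using these arrows to identify the vector spaces, we see that it is the product of $\mathcal C_{k,l}$ with a power of $\GL_m$. Here $k,l\geq2$ are the numbers of undistinguished arrows of $Q,Q'$.
\end{proof}

\section{Ulrich line bundles on the Segre variety}

Let $K$ be the path algebra of the Kronecker quiver with vertices $0,1$ and four arrows from $0$ to $1$. Let $K^!$ be the Ext algebra of its two irreducible representations. It is $\C^2$ in degree $0$ and $\C^4$ in degree $1$.

\begin{defn}\label{adm}
A collection $\{L_\sigma\}_{\sigma\in I}$ as in Section \ref{extquiver} is \emph{admissible} if there are a subset $\square\cong\{0,1\}^3$ of $I$, called the \emph{cube}, and a vertex $\ast\in I\setminus\square$, called the \emph{hub}, with the following properties.
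\begin{enumerate}
\item In degrees at most $3$, the Ext algebra of $\{L_\sigma\}_{\sigma\in\square}$ is the graded tensor product of three copies of $K^!$.
\item $\Ext^2(L_\sigma,L_\tau)=0$ if exactly one of $\sigma,\tau$ lies in $\square$.
\item No vertex outside $\square$ has both an arrow from $\square$ and an arrow to $\square$.
\item There is no loop at $\ast$, and for all $\sigma,\tau\notin\square$ the product
\[
\Ext^1(L_\ast,L_\tau)\otimes\Ext^1(L_\sigma,L_\ast)\to\Ext^2(L_\sigma,L_\tau)
\]
is surjective.
\end{enumerate}
\end{defn}

Let $X=(\pP^1)^{12}$, with factors numbered from $0$ to $11$. For a permutation $\sigma$ of $\{0,\dots,11\}$ put
\[
L_\sigma=\cO_X(\sigma(0),\dots,\sigma(11)).
\]
For $1\le t\le12$, some entry of $L_\sigma(-t)$ equals $-1$. So $L_\sigma$ is Ulrich.

Put $d(\sigma,\tau)=\infty$ if some entry of the vector $\tau-\sigma$ equals $-1$. Otherwise let $d(\sigma,\tau)$ be the number of negative entries of $\tau-\sigma$. By the K\"unneth formula,
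\[
\Ext^p(L_\sigma,L_\tau)\ne0\iff p=d(\sigma,\tau).
\]

\begin{lem}\label{surj}
If $d(\sigma,\rho)=d(\rho,\tau)=1$ and $d(\sigma,\tau)=2$, then the product $\Ext^1(L_\rho,L_\tau)\otimes\Ext^1(L_\sigma,L_\rho)\to\Ext^2(L_\sigma,L_\tau)$ is surjective.
\end{lem}
\begin{proof}
The negative entries of $\rho-\sigma$ and $\tau-\rho$ are in different places. So the map is a tensor product of multiplication maps on $\pP^1$ of the form
\[
H^0(\cO(a))\otimes H^i(\cO(b))\to H^i(\cO(a+b)),\qquad a\geq0,
\]
with $i=0$, $b\ge0$ or $i=1$, $b\le-2$. These are surjective.
\end{proof}

We now list thirty permutations. Let $\delta_1,\delta_2,\delta_3$ be the vectors which equal $(1,1,-2)$ in the places $(2,3,4)$, $(5,6,7)$, $(8,9,10)$ respectively, and vanish elsewhere. For $\varepsilon\in\{0,1\}^3$ put
\[
c_\varepsilon=(0,1,\dots,11)+\varepsilon_1\delta_1+\varepsilon_2\delta_2+\varepsilon_3\delta_3 .
\]
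We write $c_0$ for $c_{(0,0,0)}$. For $1\le i\le11$ and $2\le j\le11$ put
\[
p_i(m)=\begin{cases}m+1&m<i,\\0&m=i,\\m&m>i,\end{cases}
\qquad
q_j(m)=\begin{cases}1&m=0,\\11&m=1,\\m&2\le m<j,\\0&m=j,\\m-1&m>j.\end{cases}
\]
Finally put $s=(10,0,1,2,\dots,9,11)$. Let $I$ consist of the $c_\varepsilon$, the $p_i$, the $q_j$ and $s$.

\begin{prop}\label{coll}
The collection $\{L_\sigma\}_{\sigma\in I}$ is admissible, with cube $\{c_\varepsilon\}$ and hub $p_1$. The pairs of vertices outside the cube with $d=2$ are
\begin{equation}\label{pairs}
(q_j,p_i)\ \text{ for } i\ne1,j,\qquad (s,p_i)\ \text{ for } i\ge3,\qquad (s,q_{11}).
\end{equation}
The Ext-quiver has arrows $p_i\to p_j$ for all $i<j$, arrows $q_j\to p_1$ and $s\to p_1$, and, for every $\varepsilon$, arrows
\[
c_\varepsilon\to p_{11}\to p_{10}\to\dots\to p_1\to q_{11}\to q_{10}\to\dots\to q_2\to s\to c_0 .
\]
\end{prop}

\begin{proof}
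For a pair $(\sigma,\tau)$, ``entry $m$'' means $\tau(m)-\sigma(m)$. The entries add up to zero, so $d(\sigma,\tau)\neq0$ for $\sigma\ne\tau$.

\emph{Pairs in the cube.} On $(\pP^1)^3$ the bundle $\cO(1,1,-2)$ has $H^1=\C^4$ and no other cohomology, and $\cO(-1,-1,2)$ has no cohomology. The K\"unneth formula gives condition (1).

\emph{Pairs $(\sigma,c_\varepsilon)$.} If $\sigma$ is $p_i$ or $q_j$, entry $0$ is $-1$. If $\sigma=s$ and $\varepsilon_k=1$, entry $3k+1$ is $-1$. Also $c_0-s=(-10,1,\dots,1,0)$, so $d(s,c_0)=1$.

\emph{Pairs $(c_\varepsilon,\tau)$.} If $\tau=s$, entry $1$ is $-1$. If $\tau=q_j$ with $j\le10$, entry $11$ is $-1$. If $\tau$ is $p_i$ or $q_{11}$, then $\tau(m)\ge m\geq c_\varepsilon(m)-1$ for all $m$ but one, so $d$ is $1$ or $\infty$. For $\tau=p_{11}$, entry $11$ is $-11$ and the other entries are nonnegative, so $d=1$.

This proves conditions (2) and (3). We turn to the pairs outside the cube.
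\begin{itemize}
\item $(p_i,p_j)$ and $(q_i,q_j)$ with $i<j$. The only negative entry is entry $j$, and it is at most $-2$. So $d=1$.
\item $(p_j,p_i)$ and $(q_j,q_i)$ with $i<j$. Entry $m$ is $-1$ for $i<m<j$. If $j=i+1$, the only negative entry is entry $i$, and it is at most $-2$. So $d=1$ for $j=i+1$ and $d=\infty$ otherwise.
\item $(p_i,q_j)$ with $j\le10$. If $i\le10$, entry $11$ is $-1$. If $i=11$, entries $2,\dots,10$ are negative. So $d>2$.
\item $(p_i,q_{11})$. If $i\ge3$, entry $2$ is $-1$. If $i\le2$, the only negative entry is entry $11$, equal to $-11$, so $d=1$.
\item $(p_i,s)$. Entry $m$ is negative for $2\le m\le10$, $m\ne i$. So $d>2$.
\item $(q_j,s)$. If $j\ge3$, entry $2$ is $-1$. Also $s-q_2=(9,-11,1,0,\dots,0,1)$, so $d(q_2,s)=1$.
\item $(s,q_j)$. If $j\le10$, entry $11$ is $-1$. Also $q_{11}-s=(-9,11,1,\dots,1,-11)$, so $d(s,q_{11})=2$.
\item $(q_j,p_i)$. Entry $1$ is $-11$ or $-9$. For $i\ge2$, entry $i$ is $0$ if $i=j$ and at most $-2$ otherwise. The other entries are nonnegative. So $d=1$ for $i=1,j$ and $d=2$ otherwise.
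\item $(s,p_i)$. Entry $0$ is $-9$, entry $i$ is $-s(i)$, and the other entries are nonnegative. So $d=1$ for $i=1$, $d=\infty$ for $i=2$, and $d=2$ for $i\ge3$.
\end{itemize}
This gives \eqref{pairs} and the stated arrows. Each pair $(\sigma,\tau)$ in \eqref{pairs} has $d(\sigma,p_1)=d(p_1,\tau)=1$, so condition (4) follows from Lemma \ref{surj}.
\end{proof}

\begin{cor}\label{sections}
Each variety in Theorem \ref{main} carries an admissible collection of Ulrich line bundles whose Ext algebra in degrees at most $3$ is that of Proposition \ref{coll}.
\end{cor}
\begin{proof}
On $(\pP^1)^n$ we extend each $\sigma\in I$ by fixing $12,\dots,n-1$. This does not change the Ext algebra. Now let $n\ge c+16$. The bundle $L_\sigma^\vee\otimes L_\tau(-j)$ has no cohomology for $j=1$. For $j\ge2$ it has no cohomology in degrees below $n-12\ge c+4$. By the Koszul complex, restriction to a linear section of codimension $c$ is an isomorphism on $\Ext^p(L_\sigma,L_\tau)$ for $p\le3$.
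\end{proof}

\section{Straightening the relations of the Ext-quiver}

We keep the notation of Section \ref{extquiver}.

\begin{defn}\label{defstraight}
Suppose given decompositions of $R$-bimodules $D^1=Y\oplus U$ and $D^2=G\oplus H$ with
\[
\partial_2G\subset Y\otimes Y,\qquad \partial_2H\subset U\otimes U .
\]
A \emph{straightening} is a homomorphism $\varphi\colon T(Y)\to\widehat T$, equal to the identity on $R$, such that $\varphi(y)\in y+\fm^2$ for $y\in Y$, and such that $\varphi(\partial_2G)$ and $\partial H$ generate $J$ as a closed ideal.
\end{defn}

Thus in the new variables $\varphi(y)$ the relations indexed by $G$ are exactly quadratic and do not involve $U$.

For the rest of this section the collection is admissible. Let $Y\subset D^1$, $G\subset D^2$ and $D^3_\square\subset D^3$ be the parts with both endpoints in the cube, and let $U$ and $H$ be the complementary parts of $D^1$ and $D^2$. By condition (2) of Definition \ref{adm}, the elements of $H$ have both endpoints outside the cube. Together with condition (3), this gives
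\[
\partial_2H\subset U\otimes U,\qquad \partial_2G\subset Y\otimes Y,\qquad \partial_2D^3_\square\subset Y\otimes G+G\otimes Y .
\]
By conditions (1) and (4), $\partial_2$ is injective on $D^2$.

\begin{thm}\label{straight}
An admissible collection has a straightening.
\end{thm}

The proof is of Poincar\'e--Birkhoff--Witt type; compare \cite{BG}. We show that $\widehat T/J$ is a flat deformation of its quadratic part, and then that the relations of the cube do not deform inside it. Put
\[
A=T(Y)/(\partial_2G),\qquad C=T(U)/(\partial_2H),\qquad B=T(D^1)/(\partial_2D^2)=A*_RC .
\]
By condition (1), apart from isolated vertices, $A$ is the tensor product $K\otimes_\C K\otimes_\C K$. This algebra is Koszul, and its Koszul dual coalgebra has components $R,Y,G,D^3_\square$. We refer to \cite{PP} for Koszul algebras.

\begin{lem}\label{flat}
The associated graded algebra of $\widehat T/J$ for the $\fm$-adic filtration is $B$.
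\end{lem}
\begin{proof}
Order the paths in $T(U)$ first by length, then by the number of arrows ending at the hub, and then lexicographically. By condition (4), every nonzero element of $\partial_2H$ with fixed endpoints contains a path whose middle vertex is the hub. So its leading term is such a path. Two such paths cannot overlap in an arrow, since there is no loop at the hub. Hence the quadratic relations of $C$ form a Gr\"obner basis without overlaps. By Anick's resolution \cite{AG}, $C$ is Koszul and $\mathrm{Tor}_3^C(R,R)=0$.

It follows that the dg algebra $(T(U\oplus H),\partial_2)$ is a resolution of $C$. Similarly, $(T(Y\oplus G\oplus D^3_\square),\partial_2)$ is a resolution of $A$. Since $R$ is semisimple, their free product
\[
P=(T(D^1\oplus D^2\oplus D^3_\square),\partial_2)
\]
is a resolution of $B$. In particular $H_1(P)=0$.

We must show that the lowest weight term of any nonzero $f\in J$ lies in the ideal $(\partial_2D^2)$. Write $f=\partial x$ with $x\in\widehat\Omega_1$, and let $x_w\in P_1$ be the lowest weight term of $x$. The weight $w$ is at most the lowest weight of $f$, so we can choose $x$ with $w$ maximal. If $\partial_2x_w=0$, then $x_w=\partial_2z$ for some $z\in P_2$ of weight $w$. Then $f=\partial(x-\partial z)$, contradicting maximality. So $\partial_2x_w\ne0$, and this is the lowest weight term of $f$.
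\end{proof}

\begin{lem}\label{hh}
For $\sigma,\tau\in\square$ we have $\HH^2(A,Ae_\sigma\otimes_\C e_\tau A)=0$.
\end{lem}
\begin{proof}
The bimodule is a tensor product of three $K$-bimodules of the form $Ke_a\otimes_\C e_bK$. We claim that $\HH^*(K,Ke_a\otimes_\C e_bK)$ is concentrated in degree $1$. By the K\"unneth formula, $\HH^*(A,Ae_\sigma\otimes_\C e_\tau A)$ is then concentrated in degree $3$.

Since $K$ is a path algebra, we only need to treat $\HH^0$. An element of $\HH^0$ is a pair $m_0\in e_0Ke_a\otimes e_bKe_0$, $m_1\in e_1Ke_a\otimes e_bKe_1$ with $m_0x=xm_1$ for every arrow $x$. We can write $m_0=f\otimes e_0$ and $m_1=e_1\otimes g$. The condition becomes $f\otimes x=x\otimes g$ in $K\otimes_\C K$ for every arrow $x$. There are at least two arrows, so $f=g=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{straight}]
Let $e=\sum_{\sigma\in\square}e_\sigma$. The free product decomposition of $B$ gives an isomorphism of graded $A$-bimodules
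\[
eBe=eAe\oplus(A\otimes\mathcal N\otimes A).
\]
Here $\mathcal N$ is spanned by the alternating words in $C_{>0}$ and $A_{>0}$ which begin and end in $C_{>0}$ and have both endpoints in the cube. By Lemma \ref{hh},
\begin{equation}\label{vanish}
\HH^2(A,A\otimes\mathcal N\otimes A)=0 .
\end{equation}
We compute this group with the Koszul bimodule resolution. The cochains of degrees $1,2,3$ are then $R$-bimodule maps defined on $Y,G,D^3_\square$.

We construct homomorphisms $\varphi_N\colon T(Y)\to\widehat T$ for $N\ge3$ such that
\[
\varphi_N(\partial_2G)\subset J+\fm^N,\qquad \varphi_{N+1}(y)-\varphi_N(y)\in\fm^{N-1}.
\]
For $\varphi_3$ we take the inclusion, which works because $\partial g-\partial_2g\in\fm^3$ for $g\in G$.

Suppose $\varphi_N$ is given. By Lemma \ref{flat},
\[
(J+\fm^N)/(J+\fm^{N+1})=B_N .
\]
Let $\theta(g)\in B_N$ be the class of $\varphi_N(\partial_2g)$. A path in the cube between the endpoints of a relation has length $2$, and $N\ge3$. So $\theta$ takes values in $A\otimes\mathcal N\otimes A$.

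For $z\in D^3_\square$ write $\partial_2z=\sum y_a\otimes g_a+\sum g'_b\otimes y'_b$. In $T(Y)$ we have
\[
\sum y_a\,\partial_2g_a+\sum\partial_2g'_b\,y'_b=0 .
\]
Applying $\varphi_N$ and taking the class in $B_{N+1}$, we get
\[
\sum y_a\,\theta(g_a)+\sum\theta(g'_b)\,y'_b=0 .
\]
So $\theta$ is a $2$-cocycle. By \eqref{vanish} there is an $R$-bimodule map $\psi\colon Y\to B_{N-1}$ such that
\[
\theta(g)=\sum\big(\psi(y)y'+y\,\psi(y')\big)\qquad\text{whenever }\partial_2g=\sum y\otimes y' .
\]
Lift $\psi$ to a map $\tilde\psi$ with values in the span of the paths of length $N-1$, and put $\varphi_{N+1}(y)=\varphi_N(y)-\tilde\psi(y)$. Since $2N-2\ge N+1$, we get $\varphi_{N+1}(\partial_2G)\subset J+\fm^{N+1}$.

The $\varphi_N$ converge to a homomorphism $\varphi$ with $\varphi(y)\in y+\fm^2$ and $\varphi(\partial_2G)\subset J$. Since $\partial_2$ is injective on $D^2$, taking the quadratic part identifies $J/\overline{\fm J+J\fm}$ with $\partial_2D^2$. The elements of $\varphi(\partial_2G)$ and $\partial H$ span this quotient, so they generate $J$ as a closed ideal.
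\end{proof}

\section{Moduli spaces of Ulrich bundles}

We first show that a straightening lets us ignore the higher Massey products.

\begin{prop}\label{model}
Let $\{L_\sigma\}$ be a collection with decompositions and a straightening as in Definition \ref{defstraight}, and let $A=T(Y)/(\partial_2G)$. Let $N=(y_0,u_0)$ be a representation of the Ext-quiver which satisfies the quadratic relations $\partial_2D^2$. Here $y_0$ and $u_0$ are the matrices of the arrows in $Y$ and $U$. Write $h_2(u)$ for the tuple of matrices obtained by evaluating $\partial_2$ of a basis of $H$ at $u$, and assume that $h_2$ is a submersion at $u_0$.

If $\End(N)=\C$, there is a simple Ulrich bundle at which the moduli space has the singularity type of $(\Rep(A),y_0)$. If $N$ is irreducible, this bundle can be chosen stable.
\end{prop}
\begin{proof}
Let $\cZ$ be as in Theorem \ref{toda}, for the vector spaces underlying $N$. Let $\fa\subset\C\{y,u\}$ be its ideal at the origin. Write $g_2(y)$ for the quadratic equations of $\Rep(A)$, and $h(y,u)$ for the convergent equations given by $\partial H$.

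Evaluating the straightening on matrices gives formal power series $\hat y=y+O(2)$ such that $g_2(\hat y)$ and $h$ generate the completion of $\fa$. By Artin's approximation theorem \cite{A}, there are convergent series $y'$ with $g_2(y')\in\fa$ which agree with $\hat y$ to any prescribed order. If this order is large enough, then $g_2(y')$ and $h$ generate $\fa$, by the lemmas of Artin--Rees and Nakayama. So in the analytic coordinates $(y',u)$ we have, near the origin,
\[
\cZ=\{g_2(y')=0,\ h(y',u)=0\},\qquad h(y',u)=h_2(u)+O(3).
\]

The function $t^{-2}h(ty_0,tu)$ is holomorphic near $(t,u)=(0,u_0)$ and equals $h_2(u)$ at $t=0$. By the implicit function theorem, there is a curve $u(t)$ with $u(0)=u_0$ on which it vanishes. For small $t\ne0$ the point $z_t=(ty_0,tu(t))$ lies on $\cZ$, and the derivative of $h$ with respect to $u$ is surjective at $z_t$. Hence the map
\[
\cZ\to\Rep(A),\qquad (y',u)\mapsto y',
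\]
is smooth at $z_t$. Since $\Rep(A)$ is a cone, $(\cZ,z_t)$ has the singularity type of $(\Rep(A),y_0)$.

As $t\to0$ we have $z_t\to0$, so the corresponding sheaf is an Ulrich bundle for small $t$. In the original linear coordinates, $t^{-1}z_t\to N$. Having scalar endomorphisms and being irreducible are open conditions, and they are invariant under scaling. So $z_t$ inherits them from $N$, and we conclude by the discussion after Theorem \ref{toda}.
\end{proof}

Next we extend the representations of Proposition \ref{univ} to irreducible ones. We use the collection of Proposition \ref{coll} and the decompositions of Section 4.

\begin{lem}\label{irr}
Let $M$ be a representation of $K\otimes_\C K$ as in Proposition \ref{univ}. Regard it as a representation of the cube which vanishes at the vertices with $\varepsilon_3=1$. Then $M$ extends to an irreducible representation $N=(M,u_0)$ of the Ext-quiver such that $h_2(u_0)=0$ and $h_2$ is a submersion at $u_0$.
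\end{lem}
\begin{proof}
Let $W=M_{c_0}$; it generates $M$. Let $S=\{q_2,\dots,q_{11},s\}$. For $\sigma\in S$ let $W_\sigma$ be a direct sum of copies of $W$, one for each arrow $\sigma\to p_1$. Let $W_0$ be one more copy of $W$, and put
\[
F=\bigoplus_\varepsilon M_{c_\varepsilon}\oplus\bigoplus_{\sigma\in S}W_\sigma .
\]
The vector spaces of $N$ outside the cube are
\[
N_\sigma=W\ \ (\sigma\in S),\qquad N_{p_i}=F\ \ (i\ge2),\qquad N_{p_1}=W_0\oplus\bigoplus_{\sigma\in S}W_\sigma .
\]
We define the maps as follows. The arrows that we use exist by Proposition \ref{coll}, and there are $120$ arrows $p_{11}\to p_{10}$.
\begin{enumerate}
\item[(a)] Each arrow $\sigma\to p_1$ with $\sigma\in S$ is the inclusion of the corresponding copy of $W$.
\item[(b)] At each step of $q_{11}\to\dots\to q_2\to s\to c_0$, one arrow is the identity of $W$.
\item[(c)] For $2\le i\le10$, one arrow $p_i\to p_{i+1}$ and one arrow $p_{i+1}\to p_i$ are the identity of $F$. Two further arrows $p_{11}\to p_{10}$ are generators of the algebra $\End(F)$.
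\item[(d)] One arrow $p_2\to p_1$ maps $F$ onto $W_0$. One arrow $p_1\to q_{11}$ is the projection to $W_0$.
\item[(e)] For each $\varepsilon$, one arrow $c_\varepsilon\to p_{11}$ is the inclusion $M_{c_\varepsilon}\subset F$.
\item[(f)] For each $j\ge3$, one arrow $p_1\to p_j$ is the projection to $W_{q_j}\subset F$. One arrow $p_1\to p_2$ is the projection to $W_{q_2}\oplus W_s\subset F$.
\end{enumerate}
For the moment, all other arrows in $U$ act as zero.

By \eqref{pairs}, every relation in $\partial_2H$ starts at a vertex $\sigma\in S$. By (a), the paths $\sigma\to p_1\to\tau$ can be given arbitrary independent values by varying the arrows out of $p_1$ on the summand $W_\sigma$. By condition (4) of Definition \ref{adm}, the components of the relations along these paths are linearly independent. So $h_2$ is a submersion at every representation satisfying (a).

Consider the paths of length two which start in $S$ and act nontrivially. Each of them ends in $S$, in the cube or at $p_1$, or has one of the forms
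\[
q_j\to p_1\to p_j,\qquad s\to p_1\to p_2,\qquad s\to c_0\to p_{11}.
\]
Among these pairs of endpoints only $(s,p_{11})$ occurs in \eqref{pairs}. So all relations hold except those from $s$ to $p_{11}$, and the values of these are multiples of the inclusion $M_{c_0}\subset F$. By the previous paragraph we can make them vanish by adding suitable maps $W_s\to M_{c_0}\subset F$ to the arrows $p_1\to p_{11}$. This affects no other relation, and it completes the definition of $N$.

Let $N'\subset N$ be a nonzero subrepresentation. We claim that $N'_{p_i}\ne0$ for some $i\ge2$. If $N'$ is nonzero at a vertex of the cube or of $S$, this follows from (b) and (e). Let $w\in N'_{p_1}$ be nonzero. If its component in $W_0$ is nonzero, then $N'_{q_{11}}\ne0$ by (d). Otherwise one of the arrows in (f) sends $w$ to a vector which is nonzero modulo $M_{c_0}$. This proves the claim.

By (c), $N'_{p_i}=F$ for all $i\ge2$. By (d) and (b), $N'$ contains $W_0$, all $N_\sigma$ with $\sigma\in S$, and $M_{c_0}$. Hence it contains $M$, and by (a) it contains every $W_\sigma$. So $N'=N$.
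\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the collection of Corollary \ref{sections}. It has a straightening by Theorem \ref{straight}. Given a singularity type, Proposition \ref{univ} provides a representation $M$ at which $\Rep(K\otimes_\C K)$ has this type. For vector spaces supported on the face $\varepsilon_3=0$ of the cube, we have $\Rep(A)=\Rep(K\otimes_\C K)$. We apply Proposition \ref{model} to the representation of Lemma \ref{irr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
In case (1), let $\cO(a_0,\dots,a_{n-1})$ be the polarization. For a permutation $\sigma$ of $\{0,\dots,n-1\}$, the line bundle with degrees $a_i(\sigma(i)+1)-1$ is Ulrich. We take the four permutations with $\{\sigma(0),\sigma(1)\}=\{0,2\}$, $\{\sigma(2),\sigma(3)\}=\{1,3\}$ and $\sigma(i)=i$ for $i\ge4$. In case (2) we take the single bundle of Lemma \ref{box}. The hypothesis of (2) holds for rank $2$ Ulrich bundles on $V_5$ by \cite{LP}.

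In both cases the K\"unneth formula shows that the dg category of the collection is a tensor product of two dg categories. Each factor has cohomology in degrees $0$ and $1$ only, and its degree $0$ part is spanned by the identities. The Ext-quivers $Q,Q'$ of the factors are as in Proposition \ref{univ}; in case (1) this is because $h^1(\cO(2a,-2b))\ge3$ on $\pP^1\times\pP^1$ for $a,b\geq1$.

Each factor is formal for degree reasons, so the tensor product is formal. Hence there is an $A_\infty$-isomorphism, with linear part the identity, from the structure $(m_k)$ to the Yoneda algebra. Its dual is a straightening with $U=H=0$ and $A=\C Q\otimes_\C\C Q'$. The theorem follows from Propositions \ref{univ} and \ref{model}.
\end{proof}

\begin{cor}
Let $X'$ be a variety with a stable Ulrich bundle $E'$ which is a smooth point of its moduli space, for instance $X'=V_5$. Then the moduli spaces of stable Ulrich bundles on $(\pP^1)^{12}\times X'$ satisfy Murphy's law.
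\end{cor}
\begin{proof}
Lemma \ref{box} gives a morphism $(E,E')\mapsto E\boxtimes E'(12)$ between moduli spaces of stable Ulrich bundles. By the K\"unneth formula it is bijective on tangent spaces and injective on obstruction spaces. So it is \'etale, and we apply Theorem \ref{main}.
\end{proof}

\begin{rem}
\leavevmode
\begin{enumerate}
\item The line bundles $L_{c_\varepsilon}$ with $\varepsilon_3=1$ have multiplicity zero in our bundles. They are needed only in Lemma \ref{hh}, which fails for a product of two Kronecker algebras.
\item We do not claim that $12$ is the smallest dimension for Theorem \ref{main}. The construction of Section 3 uses the product structure, and it does not decide which singularities occur for Ulrich bundles on varieties of Picard number one, such as $V_5$ embedded by $\cO(d)$ with $d\geq2$.
\end{enumerate}
\end{rem}

\end{document}
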